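# The partial rigidity rates of constant-length substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$, we prove that the partial rigidity rates of primitive constant-length substitutions on $d$ letters are exactly the rational numbers in $(1/d,1]$. Hence the set of all such rates, which Radić recently showed to be dense in $[0,1]$, equals $\mathbb Q\cap(0,1]$. To exclude the endpoint $1/d$, we prove that every primitive bijective substitution has purely singular spectrum. This answers a question of Bartlett and of Berlinkov and Solomyak for one-dimensional substitutions.

## 1. Introduction

The *partial rigidity rate* of a measure-preserving system $(X,\mu,S)$ is the supremum of the $\delta$ for which there is an increasing sequence $(n_k)$ with
$$\liminf_{k\to\infty}\mu(B\cap S^{-n_k}B)\ge\delta\mu(B)\qquad\text{for all measurable }B.$$
For a primitive substitution $\sigma$, let $\delta_\sigma$ be the rate of its uniquely ergodic subshift. Let $\Delta_d$ be the set of rates of primitive constant-length substitutions on $d$ letters, and put $\Delta=\bigcup_d\Delta_d$.

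### Previous results

Donoso, Maass and Radić [DMR] expressed $\delta_\sigma$ as a supremum of infinitely many correlations; see (2.1) below. They showed that the Thue–Morse rate is $2/3$ and that $(\ell-1)/(\ell+1)\in\Delta_2$ for $\ell\ge6$.

Radić [R, Theorem 1.1] proved that $\Delta$ is dense in $[0,1]$, answering part of [DMR, Question 7.20]. To my knowledge this is the best previous result on $\Delta$. His proof obtains each rational in $(0,1)$ as a limit of rates, with the alphabet size tending to infinity. It does not determine which numbers are attained, and it does not give density in an interval for a fixed alphabet.

### New results

**Theorem A.** *For every $d\ge2$,*
$$\Delta_d=\mathbb Q\cap(1/d,\,1].$$
*In particular, $\Delta=\mathbb Q\cap(0,1]$. Every value is attained by an aperiodic substitution. Every rational in $(1/d,1)$ is attained by a substitution on $\mathbb Z/d\mathbb Z$ of the form*
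$$a\mapsto(a+w_0)(a+w_1)\cdots(a+w_{q-1}),\qquad w_0=0.\tag{1.1}$$

The substitutions (1.1) are those attached in [R] to strongly $q$-additive functions modulo $d$. By Theorem A, a rational $\alpha\in(0,1)$ requires exactly $\lfloor1/\alpha\rfloor+1$ letters.

The weak bound $\delta_\sigma\ge1/d$ follows easily from (2.1). For the strict bound we use a spectral theorem of independent interest. Write $\sigma(a)=\sigma_0(a)\cdots\sigma_{q-1}(a)$ and call the maps $\sigma_j$ the *columns* of $\sigma$. The substitution is *bijective* if all its columns are permutations.

**Theorem B.** *A primitive constant-length substitution whose first and last columns are permutations has purely singular dynamical spectrum. In particular, this holds for every primitive bijective substitution.*

Singularity was known for bijective substitutions with commuting columns, by Bartlett [Ba]; see also [BGM, Theorem 4.1]. The general bijective case was suggested in [Ba] and posed as an open question in [BS, §6.1(i)].

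Section 3 realises the rationals. Sections 4 and 5 prove that every rate is rational. The main step there is that large correlations in the continuous spectral component occur only at times with very restricted base-$q$ expansions (Theorem 4.3). Section 6 proves Theorem B and completes the proof of Theorem A.

## 2. Preliminaries

Let $\sigma$ be a primitive substitution of constant length $q\ge2$ on an alphabet $A$ with $d$ letters. Its two-sided subshift $(X,S)$ is minimal and has a unique invariant probability measure $\mu$ [Q]. We call $\sigma$ *aperiodic* if $X$ is infinite. If $X$ is finite, then $\delta_\sigma=1$ and the spectrum is discrete.

Put $Uf=f\circ S$ and $[a]=\{x\in X:x_0=a\}$. For $t\in\mathbb Z$ define the $d\times d$ matrix $P_t$ and the number $c(t)$ by
$$P_t(a,b)=\mu\{x_0=a,\ x_t=b\}=\langle U^t1_{[b]},1_{[a]}\rangle,\qquad c(t)=\operatorname{tr}P_t=\mu\{x_0=x_t\}.$$
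Throughout, a sequence indexed by $\mathbb Z$ is taken to be zero at non-integer indices.

We use two known results, both for aperiodic $\sigma$.

* **Recognizability** (Mossé [Mo]). For each $n$, every $x\in X$ has a unique representation $x=S^j\sigma^n(y)$ with $y\in X$ and $0\le j<q^n$.
* **The rate formula** ([DMR, Theorem 7.1], for a constant directive sequence):
$$\delta_\sigma=\sup_{t\ge1}c(t).\tag{2.1}$$

### The correlation recursion

Since $S^{q^n}\sigma^n=\sigma^nS$, unique ergodicity gives
$$\mu=q^{-n}\sum_{j=0}^{q^n-1}(S^j\sigma^n)_*\mu.\tag{2.2}$$
Let $E_j$ be the matrix with $E_j(a,b)=1$ if $\sigma_j(b)=a$, and $0$ otherwise. The case $n=1$ of (2.2) yields the classical recursion (cf. [Q, Ba])
$$P_t=\frac1q\sum_{j,k=0}^{q-1}E_j\,P_{(t+j-k)/q}\,E_k^{\mathsf T}\qquad(t\in\mathbb Z).\tag{2.3}$$
Equivalently, $P_{qt+i}=R_i(P_t,P_{t+1})$ for $t\in\mathbb Z$ and $0\le i\le q$, where
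$$R_i(Y,Y')=\frac1q\sum_{j=0}^{q-1-i}E_jYE_{j+i}^{\mathsf T}+\frac1q\sum_{j=q-i}^{q-1}E_jY'E_{j+i-q}^{\mathsf T}.\tag{2.4}$$

### Digits and towers

For a word $w=w_0\cdots w_{n-1}$ in the digits $0,\dots,q-1$, put $\operatorname{val}(w)=\sum_i w_iq^i$. We identify $z\in\mathbb Z_q=\varprojlim\mathbb Z/q^n\mathbb Z$ with its digit sequence $z_0z_1\cdots$ and write $z|n=z_0\cdots z_{n-1}$. The ordinary integers are the sequences that are eventually $0$ or eventually $q-1$. If $z\notin\mathbb Z$, adding an integer to $z$ changes only finitely many digits.

Suppose $\sigma$ is aperiodic, and put $B_{n,a}=\sigma^n([a])$. By recognizability, the sets $S^jB_{n,a}$ with $a\in A$ and $0\le j<q^n$ partition $X$, and these partitions refine as $n$ grows. Recording $j$ for every $n$ defines a factor map $\pi:X\to\mathbb Z_q$ onto the odometer $z\mapsto z+1$. It sends $\mu$ to Haar measure.

If $\pi(x)=z$, then $x\in S^{\operatorname{val}(z|n)}B_{n,a_n}$ for unique letters $a_n=a_n(x)$, and
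$$a_0=x_0,\qquad a_n=\sigma_{z_n}(a_{n+1}).\tag{2.5}$$
If $z\notin\mathbb Z$, both $\operatorname{val}(z|n)$ and $q^n-\operatorname{val}(z|n)$ tend to infinity, so $z$ and $(a_n)$ determine $x$. Hence the indicators of the sets $S^jB_{n,a}$ span a dense subspace of $L^2(\mu)$. Finally, (2.2) and recognizability give
$$\langle U^t1_{B_{n,b}},1_{B_{n,a}}\rangle=q^{-n}P_{t/q^n}(a,b).\tag{2.6}$$

## 3. Every rational in $(1/d,1)$ is a rate

Let $G=\mathbb Z/d\mathbb Z$, and fix a rational $\alpha\in(1/d,1)$. Write
$$\alpha=\frac1d+\theta\Big(1-\frac1d\Big),\qquad\theta\in\mathbb Q\cap(0,1).$$
For $s\in[0,1]$ define a probability vector on $G$ by $\rho_s(g)=s1_{g=0}+(1-s)/d$. Then $\rho_s*\rho_{s'}=\rho_{ss'}$ and $\max\rho_\theta=\rho_\theta(0)=\alpha$.

For a word $w_0\cdots w_{q-1}$ over $G$ and $t\in\mathbb Z$, put
$$\nu_t(g)=\frac1q\,\#\{j:\ 0\le j<q,\ \ 0\le j+t<q,\ \ w_{j+t}-w_j=g\}.$$
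We need a word that resembles a random walk with step law $\rho_\theta$ and whose steps have exactly this empirical distribution.

**Lemma 3.1.** *For every $\varepsilon>0$ there are arbitrarily large $q$ and words $w\in G^q$ such that*

1. *$w_0=w_{q-1}=0$ and $\nu_1=\frac{q-1}q\rho_\theta$;*
2. *$\nu_t(g)\le\frac{q-|t|}{qd}+\theta^{|t|}\big(1-\frac1d\big)+\varepsilon$ for all $g\in G$ and $1\le|t|<q$.*

*Proof.* Let $L$ be large and $n=L^2$. Implied constants depend only on $d$ and $\theta$.

Form a random word $y_0\cdots y_{n-1}$ from $L$ independent blocks of length $L$. Each block is a random walk on $G$ with uniform starting point and step law $\rho_\theta$. For $t\ge1$, the difference $y_{j+t}-y_j$ has law $\rho_{\theta^t}$ if both positions lie in one block, and is uniform otherwise. Let
$$Z_{t,g}=\#\{0\le j<n-t:\ y_{j+t}-y_j=g\}.$$
For $1\le t<n$ we get
$$\mathbb EZ_{t,g}\le(n-t)\Big(\frac1d+\theta^t\Big(1-\frac1d\Big)\Big),\qquad \mathbb EZ_{1,g}=n\rho_\theta(g)+O(L).$$
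Changing one block changes $Z_{t,g}$ by at most $2L$. McDiarmid's bounded differences inequality [Mc] therefore gives
$$\mathbb P\big(|Z_{t,g}-\mathbb EZ_{t,g}|\ge L^{7/4}\big)\le2\exp\Big(-\frac{2L^{7/2}}{L(2L)^2}\Big)=2e^{-\sqrt L/2}.$$
There are fewer than $dL^2$ pairs $(t,g)$ with $1\le t<n$. So for large $L$ we can fix a word $y$ for which every deviation is less than $L^{7/4}$. Subtracting $y_0$ from all letters, we may assume $y_0=0$.

Fix a positive integer $D$, independent of $L$, with $D\rho_\theta(g)\in d\mathbb Z$ for all $g$. Let $q-1$ be the least multiple of $D$ such that $(q-1)\rho_\theta(g)\ge Z_{1,g}$ for all $g$. Since $\sum_gZ_{1,g}=n-1$ and every $\rho_\theta(g)$ is positive,
$$n\le q\le n+O(L^{7/4}).$$
Extend $y$ to a word $w$ of length $q$ by appending, in any order, $(q-1)\rho_\theta(g)-Z_{1,g}$ steps equal to $g$ for each $g$. Each step $g$ now occurs exactly $(q-1)\rho_\theta(g)$ times. This number is divisible by $d$, so $w_{q-1}=w_0=0$. This proves (1).

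For $1\le t<q$ we have
$$q\nu_t(g)\le Z_{t,g}+(q-n)\le\frac{q-t}d+q\theta^t\Big(1-\frac1d\Big)+O(L^{7/4}).$$
Since $q\ge L^2$ and $\nu_{-t}(g)=\nu_t(-g)$, (2) follows for large $L$. ∎

**Proposition 3.2.** *There is a primitive aperiodic substitution of the form (1.1) on $G$ with rate $\alpha$.*

*Proof.* Take $w$ from Lemma 3.1, with $\varepsilon$ so small and $q\ge3$ so large that
$$(\theta^2+\theta^{q-1})\Big(1-\frac1d\Big)+2\varepsilon\le\theta\Big(1-\frac1d\Big).\tag{3.1}$$
Let $\sigma$ be given by (1.1). The letters of $w$ include $0$, and they generate $G$ because the step $1$ occurs. Their $n$-fold sumset is thus all of $G$ for large $n$, so $\sigma$ is primitive.

Let $p_t$ be the law of $x_t-x_0$ under $\mu$, so that $c(t)=p_t(0)$. By (2.4),
$$p_{qs+i}=\nu_i*p_s+\nu_{i-q}*p_{s+1}\qquad(0\le i<q).\tag{3.2}$$
Here $\nu_i$ and $\nu_{i-q}$ have masses $1-i/q$ and $i/q$. We claim that $\max p_t\le\alpha$ for every $t\ge1$.

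For $t=1$, Lemma 3.1(1) and (3.2) give $p_1=\frac{q-1}q\rho_\theta+\frac1qp_1$. Thus $p_1=\rho_\theta$ and $c(1)=\alpha$.

For $2\le i\le q-1$, Lemma 3.1(2) gives
$$p_i(g)=\nu_i(g)+\theta\nu_{i-q}(g)+(1-\theta)\frac i{qd}\le\frac1d+(\theta^i+\theta^{q+1-i})\Big(1-\frac1d\Big)+2\varepsilon.$$
By convexity, $\theta^i+\theta^{q+1-i}\le\theta^2+\theta^{q-1}$. So $p_i(g)\le\alpha$ by (3.1).

For $t\ge q$ we argue as in [R, Lemma 4.1]. Write $t=qs+i$ with $0\le i<q$. Then $1\le s<s+1<t$, and (3.2) gives $\max p_t\le\max(\max p_s,\max p_{s+1})$. The claim follows by induction.

Thus $\sup_{t\ge1}c(t)=\alpha<1$. In particular $\sigma$ is aperiodic, and $\delta_\sigma=\alpha$ by (2.1). ∎

## 4. Large correlations occur at very few times

In Sections 4 and 5, $\sigma$ is an arbitrary primitive aperiodic substitution of constant length $q$.

Let $\mathcal H\subset L^2(\mu)$ be the orthogonal complement of the eigenfunctions of $U$, and let $\Pi$ be the orthogonal projection onto $\mathcal H$. Then $I-\Pi$ is conditional expectation with respect to the Kronecker factor $\mathcal K$. Put
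$$f_{n,a}=\Pi1_{B_{n,a}},\qquad Q_t(a,b)=\langle U^tf_{0,b},f_{0,a}\rangle\in\mathbb R.$$

Call a sequence $(b_t)_{t\in\mathbb Z}$ *null* if $\frac1n\sum_{|t|\le n}|b_t|\to0$. By the spectral theorem and Wiener's lemma, $\langle U^tf,g\rangle$ is the sum of a Bohr almost periodic sequence and the null sequence $\langle U^t\Pi f,\Pi g\rangle$. Such a decomposition is unique, because an almost periodic null sequence vanishes. Both classes are preserved by linear combinations, by translations and by the dilation $(b_t)\mapsto(b_{t/q})$.

Taking null parts in (2.3) and (2.6), we conclude that $(Q_t)$ also satisfies (2.3), and that
$$\langle U^tf_{n,b},f_{n,a}\rangle=q^{-n}Q_{t/q^n}(a,b).\tag{4.1}$$

Give pairs of real $d\times d$ matrices the norm $\|(Y,Y')\|=\max(\|Y\|_1,\|Y'\|_1)$, where $\|\cdot\|_1$ is the sum of the absolute values of the entries. For a digit $i$ and a digit word $w$ of length $n$, define
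$$M_i(Y,Y')=\big(R_i(Y,Y'),R_{i+1}(Y,Y')\big),\qquad M_w=M_{w_0}\cdots M_{w_{n-1}}.$$
In the standard basis, each $M_w$ is a nonnegative rational matrix. Also $\|M_w\|\le1$, since $\|E_jYE_k^{\mathsf T}\|_1\le\|Y\|_1$. With $v(t)=(Q_t,Q_{t+1})$, the recursion reads
$$M_wv(s)=v(\operatorname{val}(w)+q^ns)\qquad(s\in\mathbb Z).\tag{4.2}$$
The same identity holds for the pairs $(P_t,P_{t+1})$.

The real span $V$ of the vectors $v(t)$, $t\in\mathbb Z$, is invariant under all $M_w$. Let $N(w)$ be the norm of $M_w$ restricted to $V$. Then $N(uw)\le N(u)N(w)\le1$. Fix a finite set $T\subset\mathbb Z$ such that $v(T)$ spans $V$. Since the $v(t)$ are bounded, (4.2) gives a constant $C$ such that, for all $n$ and all $w$ of length $n$,
$$C^{-1}\sup_{s\in\mathbb Z}\|v(\operatorname{val}(w)+q^ns)\|\ \le\ N(w)\ \le\ C\sum_{s\in T}\|v(\operatorname{val}(w)+q^ns)\|.\tag{4.3}$$

**Lemma 4.1.** *For all but countably many $z\in\mathbb Z_q$, we have $N(z|n)\to0$.*

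*Proof.* **Step 1: a contracting word.** Average the upper bound in (4.3) over all words of length $n$. Since $(\|v(t)\|)$ is null, the average tends to $0$. So some word $w_*$ has $N(w_*)\le1/2$. Appending digits, we may assume that $w_*$ contains two different digits. If $w_*$ occurs infinitely often in $z$, then $z\notin\mathbb Z$ and $N(z|n)\to0$.

**Step 2: a semigroup.** Give the contractions of $\mathcal H$ the weak operator topology, in which they form a compact metrizable space. Let $\mathcal W$ be the closure of $\{(t,U^t|_{\mathcal H}):t\in\mathbb Z\}$ in the product of $\mathbb Z_q$ with this space.

Multiplication of operators is separately continuous, so $\mathcal W$ is closed under $(z,J)(z',J')=(z+z',JJ')$. If $(z,J)\in\mathcal W$, then $J$ commutes with all powers of $U$, hence with their weak limits, and in particular with $J^*$. A nonzero normal operator is not nilpotent. Therefore
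$$(z,J)\in\mathcal W,\ J\ne0\quad\Longrightarrow\quad(kz,J^k)\in\mathcal W,\ J^k\ne0\quad\text{for all }k\ge1.\tag{4.4}$$

**Step 3: if $N(z|n)\not\to0$, then $(z,J)\in\mathcal W$ for some $J\ne0$.** By (4.3) there is $s\in T$ such that $v(t_n)\not\to0$, where $t_n=\operatorname{val}(z|n)+q^ns$. Note that $t_n\to z$ in $\mathbb Z_q$. Pass to a subsequence along which $\|v(t_n)\|$ is bounded away from zero and $U^{t_n}|_{\mathcal H}\to J$ weakly. The entries of $v(t_n)$ converge to $\langle Jf_{0,b},f_{0,a}\rangle$ and $\langle JUf_{0,b},f_{0,a}\rangle$. Hence $J\neq0$.

**Step 4: if $w_*$ occurs infinitely often in $z$ and $(z,J)\in\mathcal W$, then $J=0$.** Choose integers $t_k\to z$ with $U^{t_k}|_{\mathcal H}\to J$. For $m\in\mathbb Z$ and $n\ge0$, (4.1) gives
$$\langle JU^mf_{n,b},f_{n,a}\rangle=q^{-n}\lim_kQ_{(t_k+m)/q^n}(a,b).$$
If $z+m\notin q^n\mathbb Z_q$, the terms on the right are eventually zero. Otherwise $s_k=(t_k+m)/q^n$ is eventually an integer and converges to some $z'\in\mathbb Z_q$. Since $z\notin\mathbb Z$, the word $w_*$ occurs infinitely often in $z+m$, and so in $z'$. The lower bound in (4.3) gives $\limsup_k\|v(s_k)\|\le CN(z'|l)$ for every $l$. By Step 1, $v(s_k)\to0$.

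So the displayed inner product always vanishes. The spaces $\operatorname{span}\{U^mf_{n,a}:m\in\mathbb Z,\ a\in A\}$ increase with $n$, and their union is dense in $\mathcal H$. As $J$ commutes with $U$, we get $J=0$.

**Step 5: digits of multiples.** Suppose $N(z|n)\not\to0$. By Step 3, (4.4) and Step 4, for every $k\ge1$ the word $w_*$ occurs only finitely often in $kz$. We finish with a $q$-adic version of an idea of Mahler [Ma].

Let $L=|w_*|$, and let $\Omega\subset\mathbb R/\mathbb Z$ be the open arc from $\operatorname{val}(w_*)/q^L$ to $(\operatorname{val}(w_*)+1)/q^L$. Put $\xi_n=\operatorname{val}(z|n)/q^n$. Then
$$k\xi_n\equiv\operatorname{val}((kz)|n)/q^n\pmod1.$$
If $n\ge L$ and $k\xi_n\in\Omega$, the digits of $kz$ in positions $n-L,\dots,n-1$ spell $w_*$. For each $k$ this happens for only finitely many $n$.

Consequently, if $\xi$ is a limit point of $(\xi_n)$ in $\mathbb R/\mathbb Z$, no positive multiple of $\xi$ lies in $\Omega$. Such a $\xi$ has finite order at most $q^L$. With $D=(q^L)!$, it follows that $D\xi_n\to0$ in $\mathbb R/\mathbb Z$.

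So, for all large $n$, the digits of $Dz$ in positions $n-2$ and $n-1$ are both $0$ or both $q-1$. Hence $Dz\in\mathbb Z$. The integer $D$ does not depend on $z$, and $\mathbb Z_q$ is torsion-free. There are therefore only countably many such $z$. ∎

**Lemma 4.2.** *Every nonzero $y\in V$ has an open neighbourhood $O_y\subset V$ and a digit word $u_y$ with the following property. If $y'\in O_y$ and $M_wy'\in O_y$, then $w$ is a power of $u_y$, possibly empty.*

*Proof.* Put $e(w)=\|M_wy-y\|$. Since all $M_w$ are contractions, $e(uw)\le e(u)+e(w)$.

We claim that for some $\eta>0$ the words with $e(w)<\eta$ commute pairwise under concatenation. Suppose not. For each $j\ge1$ choose words $b_j,b_j'$ with
$$b_jb_j'\ne b_j'b_j,\qquad e(b_j),\,e(b_j')<2^{-j-2}\|y\|.$$
Consider the infinite words $z=g_1g_2\cdots$ with $g_j\in\{b_jb_j',\,b_j'b_j\}$. The two choices for $g_j$ are distinct and have equal length, so there are uncountably many such $z$. For each of them and every $k$, we have $e(g_1\cdots g_k)\le\|y\|/2$, and so $N(g_1\cdots g_k)\ge1/2$. This contradicts Lemma 4.1 and proves the claim.

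Two nonempty words commute exactly when they have the same primitive root. So all words with $e(w)<\eta$ are powers of one word $u_y$. Let $O_y$ be the open ball of radius $\eta/2$ about $y$. If $y'$ and $M_wy'$ lie in $O_y$, then
$$e(w)\le\|y-y'\|+\|M_wy'-y\|<\eta.\qquad∎$$

**Theorem 4.3.** *For every $\varepsilon>0$ there are digit words $u_1,\dots,u_l$ such that every integer $t\ge0$ with $\|Q_t\|_1\ge\varepsilon$ has the form*
$$t=\operatorname{val}(u_1^{n_1}\cdots u_l^{n_l}),\qquad n_1,\dots,n_l\ge0.$$

*Proof.* Cover the compact set $\{y\in V:\varepsilon\le\|y\|\le\|v(0)\|\}$ by finitely many neighbourhoods from Lemma 4.2, say $K$ of them.

Let $t=\operatorname{val}(w_0\cdots w_{n-1})$ satisfy $\|Q_t\|_1\ge\varepsilon$. Put $y_i=M_{w_i\cdots w_{n-1}}v(0)$ for $0\le i\le n$. Then $y_0=v(t)$, $y_n=v(0)$, and $\|y_i\|$ is nondecreasing in $i$. So every $y_i$ lies in the compact set.

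Choose a member of the cover containing $y_0$, and let $i$ be the largest index for which $y_i$ lies in it. Since $y_0=M_{w_0\cdots w_{i-1}}y_i$, the prefix $w_0\cdots w_{i-1}$ is a power of the word attached to that member. If $i<n$, set aside the digit $w_i$ and repeat, starting from $y_{i+1}$.

No member of the cover is used twice. Thus $w$ consists of at most $K$ powers of words from a fixed finite list, separated by single digits. Now list these words together with all single digits, and repeat this list $2K$ times. The result is the required list $u_1,\dots,u_l$. ∎

## 5. Every rate is rational

We first compute the contribution of the Kronecker factor. Put
$$\kappa=\sum_{a\in A}\|\mathbb E(1_{[a]}\mid\mathcal K)\|_2^2.$$
For a digit word $w$ of length $n$, write $\sigma_w=\sigma_{w_0}\circ\cdots\circ\sigma_{w_{n-1}}$. Let $r=\min_w|\sigma_w(A)|$, so $1\le r\le d$. The next lemma rests on the classical description of $X$ as a finite extension of the odometer [De, Q]. We include the argument.

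**Lemma 5.1.** *There is an integer $m$ with $1\le m\le r$ such that $\kappa=1/m$. Moreover, $\delta_\sigma\ge\kappa$.*

*Proof.* Fix a nonempty word $u$ with $|\sigma_u(A)|=r$. Haar-almost every $z$ is not an integer and contains $u$ infinitely often. Fix such a $z$ and $n\ge0$. Choose $n'>n$ so that $z_n\cdots z_{n'-1}$ contains $u$.

The set $A'=\sigma_{z_n\cdots z_{n'-1}}(A)$ has exactly $r$ elements. By (2.5), it contains $a_n(x)$ for every $x\in\pi^{-1}(z)$. By minimality of $r$, the map $\sigma_{z|n}$ is injective on $A'$. So on $\pi^{-1}(z)$ the letter $x_0$ determines every $a_n(x)$, and hence determines $x$. Taking $n=0$, we see that $\pi^{-1}(z)$ has at most $r$ points, and their zeroth letters are distinct.

Let $\mu_x$ be the conditional measures of $\mu$ over $\mathcal K$. The odometer has discrete spectrum, so $\pi$ is $\mathcal K$-measurable. Thus, for almost every $x$, the measure $\mu_x$ is carried by the finite set $\pi^{-1}(\pi x)$.

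Since $\mu_{Sx}=S_*\mu_x$, the measurable function $x\mapsto\mu_x(\{x\})=\mu_x([x_0])$ is invariant. By ergodicity it is almost everywhere constant. Hence almost every $\mu_x$ is uniform on $m$ points, for a fixed $m\le r$. These points have distinct zeroth letters, so
$$\kappa=\int\sum_a\mu_x([a])^2\,d\mu(x)=\frac1m.$$

The sequence $c(t)-\operatorname{tr}Q_t$ is almost periodic and equals $\kappa$ at $t=0$. For every $\varepsilon>0$, it therefore exceeds $\kappa-\varepsilon$ on a set with bounded gaps. Since $\operatorname{tr}Q_t$ is null, $\sup_{t\ge1}c(t)\ge\kappa$. Now apply (2.1). ∎

**Lemma 5.2.** *The matrices $P_0$ and $P_1$ are rational. For every digit word $u$, each matrix in the closure of $\{M_u^n:n\ge0\}$ is rational.*

*Proof.* The matrix $P_0$ is diagonal. Its diagonal is the normalised eigenvector of the primitive integer matrix $\sum_jE_j$ for the simple eigenvalue $q$, so it is rational. By (2.4),
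$$P_1-\frac1qE_{q-1}P_1E_0^{\mathsf T}=\frac1q\sum_{j=0}^{q-2}E_jP_0E_{j+1}^{\mathsf T}.$$
The linear map applied to $P_1$ on the left is rational. It is invertible because it is within $1/q$ of the identity in norm. So $P_1$ is rational.

The matrix $M=M_u$ is nonnegative and has bounded powers. By the Perron–Frobenius theorem, applied to its irreducible diagonal blocks, its eigenvalues of modulus $1$ are roots of unity. They are semisimple because the powers are bounded. So for some $p\ge1$, the sequence $M^{pn}$ converges to the projection $M_\infty$ onto $\ker(M^p-I)$ along $\operatorname{im}(M^p-I)$. Both subspaces are defined over $\mathbb Q$, so $M_\infty$ is rational. The closure in question consists of the powers of $M$ and the matrices $M^jM_\infty$ with $0\le j<p$. ∎

**Proposition 5.3.** *The rate $\delta_\sigma$ is rational.*

*Proof.* By Lemma 5.1 we may assume $\delta_\sigma>\kappa$. Put $\varepsilon=(\delta_\sigma-\kappa)/2$. By (2.1), choose integers $t_k\ge1$, not necessarily distinct, with $c(t_k)\to\delta_\sigma$ and $c(t_k)\ge\kappa+\varepsilon$.

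Cauchy–Schwarz gives $c(t)-\operatorname{tr}Q_t\le\kappa$ for every $t$. Hence $\|Q_{t_k}\|_1\ge\varepsilon$. By Theorem 4.3 and the version of (4.2) for $P$, there are fixed words $u_1,\dots,u_l$ with
$$(P_{t_k},P_{t_k+1})=M_{u_1}^{n_1(k)}\cdots M_{u_l}^{n_l(k)}(P_0,P_1).$$
Pass to a subsequence along which each of the $l$ bounded factors converges. By Lemma 5.2, $P_{t_k}$ then converges to a rational matrix. Its trace is $\delta_\sigma$. ∎

## 6. Singular spectrum and the endpoint $1/d$

The first step below is the standard renormalisation equation for the absolutely continuous part of the spectrum (cf. [Q, BGM]). The new point is the third step, which treats this equation algebraically at $\zeta=0$, although its solution is only a measurable function on the unit circle.

*Proof of Theorem B.* We may assume that $\sigma$ is aperiodic. Let $\lambda$ be Lebesgue probability measure on the unit circle $\mathbb T$. By the spectral theorem, there is a matrix $\Sigma$ of complex measures on $\mathbb T$ with $\int\zeta^t\,d\Sigma=P_t$. Its diagonal entry $\Sigma_{aa}$ is the spectral measure of $1_{[a]}$.

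Let $h\,d\lambda$ be the absolutely continuous part of $\Sigma$. Put $H_t=\int\zeta^th\,d\lambda$ and $\gamma=\operatorname{tr}H_0$. We will show that $\gamma=0$.

**Step 1: the equation for $h$.** For a measure $\nu$ on $\mathbb T$, define its lift $\mathcal L\nu$ by
$$\int\varphi\,d\mathcal L\nu=\int\frac1q\sum_{\xi^q=\zeta}\varphi(\xi)\,d\nu(\zeta).$$
If $\nu$ has moments $(b_t)$, then $\mathcal L\nu$ has moments $(b_{t/q})$. The lift of a singular measure is singular, and the lift of $g(\zeta)\,d\lambda$ is $g(\zeta^q)\,d\lambda$.

Put $F(\zeta)=\sum_jE_j\zeta^j$. Comparing moments, (2.3) says that $\Sigma=\frac1qF(\zeta)\,(\mathcal L\Sigma)\,F(\zeta^{-1})^{\mathsf T}$. Taking absolutely continuous parts gives
$$h(\zeta)=\frac1qF(\zeta)\,h(\zeta^q)\,F(\zeta^{-1})^{\mathsf T}\qquad\text{a.e.}\tag{6.1}$$

**Step 2: a linear combination of the entries of $h$ equals $\gamma$.** By (6.1), the $H_t$ satisfy (2.3). In particular $H_{qt}=\mathcal CH_t$, where $\mathcal CY=\frac1q\sum_jE_jYE_j^{\mathsf T}$. We have
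$$\operatorname{tr}\mathcal C^nY=\sum_{a,b}k_n(a,b)Y(a,b),$$
where $k_n(a,b)$ is the proportion of positions at which $\sigma^n(a)$ and $\sigma^n(b)$ agree. This proportion is nondecreasing in $n$. So $\ell(Y)=\lim_n\operatorname{tr}\mathcal C^nY$ defines a linear functional with $\ell\circ\mathcal C=\ell$. For bijective $\sigma$, it is simply the trace.

For $t\ne0$, we have $\ell(H_t)=\ell(H_{q^nt})$ for all $n$, so $\ell(H_t)=0$ by the Riemann–Lebesgue lemma. Since $H_0=\mathcal CH_0$, we also have $\ell(H_0)=\gamma$. Therefore
$$\ell(h(\zeta))=\gamma\qquad\text{a.e.}\tag{6.2}$$

**Step 3: $\gamma=0$.** Let $\mathcal O$ be the ring of complex rational functions with no pole at $0$. It is a principal ideal domain. It acts by multiplication on the measurable functions on $\mathbb T$, taken modulo equality almost everywhere. Let $\Lambda$ be the $\mathcal O$-module generated by the $d^2$ entries of $h$. It is finitely generated, so it is Noetherian.

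Put $\widetilde F(\zeta)=\zeta^{q-1}F(\zeta^{-1})^{\mathsf T}$, a polynomial matrix. By hypothesis, $F(0)=E_0$ and $\widetilde F(0)=E_{q-1}^{\mathsf T}$ are permutation matrices. Hence $F^{-1}$ and $\widetilde F^{-1}$ have entries in $\mathcal O$. Equation (6.1) becomes
$$\zeta^{1-q}h(\zeta^q)=q\,F(\zeta)^{-1}h(\zeta)\,\widetilde F(\zeta)^{-1}\qquad\text{a.e.}\tag{6.3}$$

Define $(\Phi\varphi)(\zeta)=\zeta^{1-q}\varphi(\zeta^q)$. This respects equality almost everywhere. By (6.3), $\Phi$ maps each entry of $h$ into $\Lambda$. For $p\in\mathcal O$ we have $\Phi(p\varphi)=p(\zeta^q)\,\Phi\varphi$ and $p(\zeta^q)\in\mathcal O$. Thus $\Phi(\Lambda)\subset\Lambda$.

Suppose $\gamma\ne0$. Then $1\in\Lambda$ by (6.2), so $\Phi^n1=\zeta^{1-q^n}\in\Lambda$ for every $n$. This gives a chain of submodules
$$\mathcal O\subset\zeta^{1-q}\mathcal O\subset\zeta^{1-q^2}\mathcal O\subset\cdots\subset\Lambda.$$
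Rational functions that agree almost everywhere on $\mathbb T$ are identical, so comparing pole orders at $0$ shows that the chain is strictly increasing. This contradicts the Noetherian property. Hence $\gamma=0$.

**Step 4: conclusion.** The measures $\Sigma_{aa}$ are positive, and their absolutely continuous parts have total mass $\gamma=0$. So they are singular. By (2.6), the indicator of $S^jB_{n,a}$ has spectral measure $q^{-n}\mathcal L^n\Sigma_{aa}$, which is also singular. These indicators span a dense subspace of $L^2(\mu)$, and the vectors with singular spectral measure form a closed subspace. The spectrum is therefore purely singular. ∎

**Corollary 6.1.** *Every primitive constant-length substitution on $d\ge2$ letters has $\delta_\sigma>1/d$.*

*Proof.* Suppose $\delta_\sigma\le1/d$. Then $\sigma$ is aperiodic, and Lemma 5.1 forces $r=d$. So $\sigma$ is bijective, and (2.3) gives $c(qt)=c(t)$. Put
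$$g(t)=c(t)-\frac1d=\sum_{a\in A}\Big\langle U^t\Big(1_{[a]}-\frac1d\Big),\,1_{[a]}-\frac1d\Big\rangle.$$
This sequence is even and positive definite. By (2.1), $g(t)\le0$ for $t\ne0$.

Positive definiteness gives $\sum_{|t|<n}(1-|t|/n)g(t)\ge0$ for every $n$. Letting $n\to\infty$, we get $\sum_{t\ne0}|g(t)|\le g(0)$. Since $g(q^nt)=g(t)$, it follows that $g(t)=0$ for all $t\ne0$.

The spectral measures of the functions $1_{[a]}-1/d$ therefore sum to $(1-1/d)\lambda$. This contradicts Theorem B. ∎

*Proof of Theorem A.* Periodic substitutions have rate $1$. Together with Proposition 5.3 and Corollary 6.1, this gives $\Delta_d\subset\mathbb Q\cap(1/d,1]$. Proposition 3.2 realises every rational in $(1/d,1)$ by an aperiodic substitution of the form (1.1).

For the value $1$, take the substitution of length two on $\mathbb Z/d\mathbb Z$ with columns $\sigma_0(a)=0$ and $\sigma_1(a)=a+1$. It is primitive, since $\sigma^d(a)$ contains every letter. In its one-sided fixed point, $x_{n-1}$ is the $2$-adic valuation of $n$ modulo $d$. Hence $x_{p-1}\ne x_{2p-1}$ for all $p\ge1$, and the substitution is aperiodic. Here $r=1$, so Lemma 5.1 gives $\delta_\sigma=1$. ∎
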